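\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ee}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\def\d{\partial}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\title{Non-existence of the quasi-geostrophic limit for the primitive system below the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a fixed initial datum of finite energy, the Leray solutions of the primitive system converge to the quasi-geostrophic system along subsequences as the Rossby number goes to zero. We prove that the full limit may fail to exist, and we locate the threshold. If the quasi-geostrophic part of the datum lies in $H^{1/2}$, the whole family converges and forgets the oscillating part. In contrast, there is a quasi-geostrophic part in $B^{1/2}_{2,\infty}$ for which a generic oscillating part, however small, produces uncountably many accumulation points. Each of them is reached by unique global strong solutions. Data with no limit are dense in $H^s$ for all $s\in[0,\frac12[$.
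\end{abstract}

\section{Introduction}

\subsection{Geophysical fluids}

A rapidly rotating, strongly stratified fluid filling $\R^3$, with Rossby number $\ee$ and Froude number $\ee F$, is described by the primitive system
\begin{equation}\label{PE}\tag{$PE_\ee$}
\d_tU+v\cdot\n U-\nu\D U+\frac1\ee\cA U=\frac1\ee(-\n\Phi,0),\qquad \mathrm{div}\,v=0 .
\end{equation}
Here $U=(v,\theta)$ consists of the velocity and the temperature, and $\cA U=(-v^2,v^1,F^{-1}\theta,-F^{-1}v^3)$. As in the main theorem of \cite{FCcrit}, we assume throughout that $F\neq1$ and that viscosity and diffusivity have the same value $\nu>0$.

A \emph{Leray solution} is a distributional solution, weakly continuous in $L^2$, such that $\|U(t)\|_{L^2}^2+2\nu\int_0^t\|\n U\|_{L^2}^2\le\|U(0)\|_{L^2}^2$. We call it \emph{strong} if $v\in C([0,T];H^{1/2})\cap L^2(0,T;H^{3/2})$ for every $T$. A strong solution is the only Leray solution with its datum (Lemma \ref{strong}).

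\subsection{The limit system and the QG/osc decomposition}

Let $\mathbf e=(-\d_2,\d_1,0,-F\d_3)$ and $\D_F=\d_1^2+\d_2^2+F^2\d_3^2$. The potential vorticity of $U$ is $\Om(U)=\mathbf e\cdot U$. Its quasi-geostrophic and oscillating parts are
$$\cQ U=\mathbf e\D_F^{-1}\Om(U),\qquad \cP U=\PP U-\cQ U,$$
where $\PP$ is the Leray projector acting on $v$. The expected limit $V=(v,\theta)=\cQ V$ solves
\begin{equation}\label{QG}\tag{$QG$}
\d_tV+\cQ(v\cdot\n V)=\nu\D V,\qquad\mbox{that is}\qquad \d_t\Om+v\cdot\n\Om=\nu\D\Om .
\end{equation}
The norm $\|\Om\|_{L^2}\simeq\|V\|_{\dot H^1}$ does not increase, so $\dot H^1$ solutions of \eqref{QG} are global. They are also unique.

The limit was studied by Chemin \cite{Chemin} for $F=1$, and by Charve for $F\ne1$, following the dispersive method of \cite{CDGG}. For a fixed datum in $L^2$, he proved that the oscillating part tends to zero and that a \emph{subsequence} of the quasi-geostrophic part tends to a solution of \eqref{QG} \cite{FC}. Convergence of the whole family was then obtained for less and less regular data and larger and larger oscillating parts \cite{FC2,FCPAA,FCcompl}, down to $\dot H^{1/2}\cap\dot H^{1/2+\delta}$ in \cite{FCcrit}; see also \cite{IMT}. In all these results the limit depends only on the initial potential vorticity.

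Two questions remain. Is the extraction in \cite{FC} really needed? Is the oscillating part always invisible in the limit?

\subsection{Statement of the results}

All fields are divergence-free unless stated otherwise, and $L^2_{loc}$ stands for $L^2_{loc}([0,\infty[\times\R^3)$. The first result is a short consequence of \cite{FCcrit}. We include it to fix the threshold.

\begin{thm}\label{Th1}\textbf{(Critical data)}
Let $U_0\in L^2$ with $\cQ U_0\in H^{1/2}$. As $\ee\to0$, any family of Leray solutions of \eqref{PE} with datum $U_0$ converges in $L^2_{loc}$ to the Fujita--Kato solution of \eqref{QG} with datum $\cQ U_0$.
\end{thm}

Our main result is that this fails for a single point singularity of critical strength.

\begin{thm}\label{Th2}\textbf{(Non-existence of the limit)}
There exist $\delta\in]0,\frac16]$, a geometric sequence $\ee_n\to0$, and a compactly supported axisymmetric function
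$$\theta_*\in B^{1/2}_{2,\infty}\cap C^\infty(\R^3\setminus\{0\}),\qquad|\theta_*(x)|\le C/|x|,$$
with the following properties. Let $\phi\in H^1$ (for instance $\phi=0$) and $U_0=(0,0,0,\theta_*)+\phi$.
\begin{enumerate}
\item There are Leray solutions $(V_b)_{b\in[0,1]}$ of \eqref{QG} with datum $\cQ U_0$, no two of which agree on an interval $]0,T[$, and a residual subset $\mathcal R$ of $\cP H^{1/2+\delta}$ such that the following holds. For every $p\in\mathcal R$ and \emph{every} $b\in[0,1]$, there is a subsequence of $(\ee_n)$ along which \eqref{PE} with the fixed datum $U_0+p$ has a global strong solution, and these solutions converge to $V_b$ in $L^2_{loc}$.
\item If $\phi$ is axisymmetric, then for large $n$ the system $(PE_{\ee_n})$ with datum $U_0$ has a global strong solution. These solutions converge to $e^{\nu t\D}\cQ U_0$ in $L^2_{loc}$.
\end{enumerate}
\end{thm}

The data $U_0$ and $U_0+p$ have the same potential vorticity, and $p$ can be arbitrarily small. Since $\theta_*$ is a limit of smooth functions in $H^s$ for $s<\frac12$, we also obtain the following.

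\begin{cor}
Let $s\in[0,\frac12[$. For a dense set of data in $H^s$, no choice of Leray solutions of \eqref{PE} converges in $\mathcal D'(]0,T[\times\R^3)$ as $\ee\to0$, whatever $T>0$.
\end{cor}

\begin{rem}
\begin{enumerate}
\item We control the solutions only for the values of $\ee$ given in the theorem, which suffices to exclude convergence. We do not know whether they are regular for the other values. The case $F=1$ and the case of different viscosities are not treated.
\item For the rotating fluids system, Leray solutions always converge \cite{CDGG}.
\item The non-convergence result of \cite{JKL} is of another kind: it concerns inviscid flows with $F$ equal or close to $1$.
\end{enumerate}
\end{rem}

The solutions $V_b$ are built along the scheme of Jia and \v Sver\'ak \cite{JS}, with the large amplitude argument of Vishik \cite{Vishik} and Albritton, Bru\'e and Colombo \cite{ABC}. That argument needs a self-similar solution whose multiples are also solutions. Regular ones do not exist for the 3D Navier--Stokes equations \cite{BC}, but they do for \eqref{QG}. Non-uniqueness of unforced Navier--Stokes Leray solutions is proved in \cite{HWY,HQSZ}, and of weak solutions of the inviscid quasi-geostrophic system in \cite{Novack}.

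Non-uniqueness for \eqref{QG} does not imply Theorem \ref{Th2}, since \eqref{PE} might select one solution. Lack of selection is known for passive scalars \cite{CCS}, and for the forced Euler equations with data depending on the viscosity \cite{ACM}. We know of no such result for a fast wave limit with fixed viscosity and fixed datum. There are three obstacles.
\begin{itemize}
\item For $t\lesssim\ee$, \eqref{PE} is a 3D Navier--Stokes system with large critical data. We store the singularity in the temperature, which is almost passive for $t\ll\ee$, and we remove from the datum the scales close to $\sqrt{\ee_n}$.
\item Since the datum is fixed, it contains all these gaps at once. The instability has to cross infinitely many of them.
\item Waves carry no potential vorticity. We add a small vertical ripple to the temperature, against which an inertial oscillation beats and creates a slow anomaly.
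\end{itemize}
Producing low modes from products of other modes is a familiar idea, see \cite{AS,CP}. The continuation in the growth rate used in Section \ref{secinst} is in the spirit of Lin \cite{Lin}.

Section 2 proves Theorem \ref{Th2} and Section 3 proves Theorem \ref{Th1}. The appendix contains the dispersive estimates and the theory for fixed $\ee$.

\section{Proof of Theorem \ref{Th2}}

\subsection{Functional setting}

By scaling we take $\nu=1$. We use cylindrical coordinates $(r,\varphi,z)$, and call \emph{temperature} any field $(0,0,0,\theta)$. For $\ee\in]0,1]$ put
$$S_\ee(t)=e^{t\D}e^{-t\PP\cA/\ee}\PP,\qquad S_0(t)=e^{t\D}\cQ,\qquad\mbox{so that}\quad S_\ee=S_0+S_\ee\cP .$$
For $\ee\in[0,1]$ define
$$D_\ee f(t)=\int_0^tS_\ee(t-t')f(t')\,dt',\quad B(U,U')=-v\cdot\n U'-v'\cdot\n U,\quad \cL_\ee[U]w=w-D_\ee B(U,w).$$
The mild form of \eqref{PE} is $U=S_\ee U_0+\frac12D_\ee B(U,U)$, and that of \eqref{QG} is the case $\ee=0$. If $V,V'$ are axisymmetric and quasi-geostrophic, their velocities are azimuthal. Then $B(V,V')$ is an axisymmetric field directed along $e_r$, and so
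\begin{equation}\label{axi}
\cQ B(V,V')=0 .
\end{equation}

Let $\mu_\ee(t)=\min(1,t/\ee)^{1/8}$ and $\mu_0=1$. For fields $U=(v,\theta)$ and forces $f=(f^v,f^\theta)$ set
$$\|U\|_{\kappa,\ee}=\sup_{t>0}t^{\frac14-\kappa}\|(v,\mu_\ee\theta)(t)\|_{\dot H^1},\qquad [f]_{\kappa,\ee}=\sup_{t>0}t^{\frac12-\kappa}\|(f^v,\mu_\ee f^\theta)(t)\|_{L^{3/2}} .$$
Let $X_{\kappa,\ee}$ be the space of $U\in C(]0,\infty[;\dot H^1)$ with finite norm, and $X_{\kappa,\ee}(T)$ its version on $]0,T]$. We omit the index $\ee$ when it is $0$. Note that $\|U\|_{\kappa,\ee}\le\|U\|_\kappa$.

The symbol of $S_\ee(t)$ is bounded by $e^{-t|\xi|^2}$. For $\ee>0$, its block sending temperature to velocity is bounded by $C\min(1,t/\ee)e^{-t|\xi|^2}$. Also $\mu_\ee(t)\le(t/t')^{1/8}\mu_\ee(t')$ for $t'\le t$. With $\dot H^1\subset L^6$ and $L^{3/2}\subset\dot H^{-1/2}$ we get, for $\kappa\in[-\frac18,\frac14]$ and uniformly in $\ee$,
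\begin{gather}
[B(U,U')]_{\kappa_1+\kappa_2,\ee}\le C\|U\|_{\kappa_1,\ee}\|U'\|_{\kappa_2,\ee},\qquad \|D_\ee f\|_{\kappa,\ee}\le C[f]_{\kappa,\ee},\label{bil}\\
\|D_\ee f(t)\|_{L^2}\le C\mu_\ee(t)^{-1}t^{\kappa+\frac14}[f]_{\kappa,\ee},\qquad \|S_\ee\phi\|_\kappa\le C\|\phi\|_{\dot H^{1/2+2\kappa}}.\label{L2}
\end{gather}
The weight $\mu_\ee$ makes temperatures subcritical: if $\phi$ is a temperature and $\ee>0$,
\begin{equation}\label{temp}
\|S_\ee\phi\|_{\kappa,\ee}\le C\ee^{-1/8}\|\phi\|_{\dot H^{1/4}}\qquad(-\tfrac18\le\kappa\le0).
\end{equation}

We use three further facts.

\emph{Scaling.} The map $U\mapsto s^{-1/2}U(t/s,x/\sqrt s)$ changes $\ee$ into $s\ee$. It sends $X_{\kappa,\ee}$ to $X_{\kappa,s\ee}$ and multiplies the norm by $s^{-\kappa}$.

\emph{Causality.} For $T\ge\ee$, elements of $X_{\kappa,\ee}(T)$ extend by $(t/T)^{\kappa-1/4}U(T)$ with the same norm. So a right inverse of $\cL_\ee[U]$ on $]0,\infty[$ gives one on $]0,T]$. On a bounded interval where $U$ is bounded in $\dot H^1$, the map $D_\ee B(U,\cdot)$ is a Volterra operator with kernel $O((t-t')^{-3/4})$. There, linear equations are solved with bounds depending only on the interval and on this bound for $U$.

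\emph{Compactness.} Consider forces bounded in $L^\infty_tL^{3/2}$ with a common compact support in $]0,\infty[\times\R^3$. Their images by $D_0$ are relatively compact in $C([0,T];H^1)$ and in $X_\kappa$, $\kappa\ge0$. This follows from the theorems of Rellich and Ascoli and from the decay $t^{-3/4}$ in $\dot H^1$.

Dispersion enters only through the next lemma, proved in the appendix. With $\dot\D_l$ the Littlewood--Paley blocks, put $\|\phi\|_\flat=\sup_{l\in\Z}(4^l+16^l)\|\dot\D_l\phi\|_{L^1}$.

\begin{lem}\label{disp}
Let $\ee\in]0,1]$, $\gamma\in]0,\frac1{24}]$, $\kappa,\kappa'\in[-\gamma,3\gamma]$, $\|\phi\|_\flat\le1$ and $W=S_\ee\cP\phi$. Then
\begin{itemize}
\item[(a)] $\|S_0(t)\phi\|_{\dot H^1}+\|W(t)\|_{\dot H^1}\le C(1+t)^{-1/4}$, and\\ $\|W(t)\|_{L^\infty}+\|\n W(t)\|_{L^3}\le C(\ee/t)^{1/6}(1+t)^{-1/2}$;
\item[(b)] $[B(S_0\phi,w)]_\kappa+[B(S_0\phi,w)]_{\kappa+\gamma}\le C\|w\|_{\kappa,\ee}$;
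\item[(c)] $\|D_\ee B(W,w)\|_{\kappa'}\le C\ee^{1/6}\|w\|_{\kappa,\ee}$;
\item[(d)] $\|(D_\ee-D_0)f\|_\kappa\le C\ee^\gamma[f]_{\kappa+\gamma}$.
\end{itemize}
\end{lem}

\subsection{An unstable self-similar vortex}\label{secinst}

Let $\rho_k=(k^2r^2+z^2)^{1/2}$, $\bar U=(0,0,0,A/\rho_k)$ and $\bar V=S_0\bar U$. By \eqref{axi}, $\bar V\in X_0$ is a self-similar solution of \eqref{QG} for every $A$.

\begin{prop}\label{inst}
Take $k$ small and then $A$ large. There are $\lambda$ with $\mathrm{Re}\,\lambda>\frac14$ and a complex field $0\ne\Psi\in\cQ\dot H^1$ such that $w_\lambda=t^{\lambda-1/2}\Psi(x/\sqrt t)$ satisfies $\cL_0[\bar V]w_\lambda=0$.
\end{prop}

\textbf{Proof: } \emph{Step 1: the profile.} Let $k<F$. Since $\mathrm{arsinh}(z/r)$ is harmonic for $r>0$, we have $\cQ\bar U=A\mathbf e\psi_0$ with
$$\psi_0=\frac{F}{F^2-k^2}\Big(\mathrm{arsinh}\frac z{Fr}-\mathrm{arsinh}\frac z{kr}\Big),\qquad\Om_0=\D_F\psi_0=\frac{Fz}{\rho_k^3}.$$
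The function $\psi_0$ is homogeneous of degree $0$ and smooth outside the origin. We compute
$$\alpha_0=\frac{\d_r\psi_0}r=\frac{Fz}{\rho_k\rho_F(\rho_k+\rho_F)},\qquad\beta_0=\frac{\d_r\Om_0}r=-\frac{3Fk^2z}{\rho_k^5},\qquad\frac{\beta_0}{\alpha_0}\le-\frac{3k^2F^2r^2}{\rho_k^4}.$$
Put $\bar\psi=e^\D\psi_0$, $\bar\Om=e^\D\Om_0$, $\alpha=\d_r\bar\psi/r$ and $\beta=\d_r\bar\Om/r$. The functions $\alpha,\beta$ are smooth, bounded and odd in $z$, with $\beta\in L^{3/2}$ and $\n\bar\Om\in L^3$.

The derivatives $\d_1\psi_0$ and $\d_1\Om_0$ are odd in $x_1$ and in $z$, and have a sign on $\{x_1>0,z>0\}$. The heat flow preserves this. Hence $\alpha>0>\beta$ for $r,z>0$, and $\Gamma=\beta/\alpha$ is negative.

Let $\mathcal V$ be the completion of the real functions in $C_c^\infty(\{r>0\})$ of the variables $(r,z)$ for
$$\|a\|^2=\int\big(a_r^2+F^2a_z^2+4r^{-2}a^2\big),$$
where integrals are taken against $r\,dr\,dz$. We claim that, for small $k$, some $a\in C_c^\infty(\{r>0\})$, even in $z$, satisfies
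\begin{equation}\label{neg}
\Gamma\mbox{ is bounded on }\mathrm{supp}\,a,\qquad\|a\|^2+\int\Gamma a^2<0 .
\end{equation}
Fix an even $a_0$ equal to $1$ on $[1,2]\times[-1,1]$. The region $|z|\le k$ gives $\int(\beta_0/\alpha_0)a_0^2\le-c/k$. So for small $k$, \eqref{neg} holds for $a_0$ and $\beta_0/\alpha_0$. As $t\to0$, $e^{t\D}\psi_0\to\psi_0$ in $C^\infty(\R^3\setminus\{0\})$. Hence $\ell^2\Gamma(\ell\,\cdot)\to\beta_0/\alpha_0$ uniformly on $\mathrm{supp}\,a_0$ as $\ell\to\infty$. Thus $a=a_0(\cdot/\ell)$ satisfies \eqref{neg} for large $\ell$.

\emph{Step 2: the inviscid problem.} For $\zeta>0$ write
$$\frac{i\beta}{\zeta+i\alpha}=P_\zeta+iI_\zeta,\qquad P_\zeta=\Gamma\frac{\alpha^2}{\zeta^2+\alpha^2},\qquad I_\zeta=\Gamma\frac{\zeta\alpha}{\zeta^2+\alpha^2}.$$
The function $P_\zeta$ is even in $z$, $I_\zeta$ is odd, and both are bounded by $|\beta|/\zeta\in L^{3/2}$. They define compact self-adjoint operators on $\mathcal V$, still denoted $P_\zeta,I_\zeta$. These are norm continuous in $\zeta$ and tend to $0$ as $\zeta\to\infty$. Let $H_\zeta=1+P_\zeta$.

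On $\{r,z>0\}$, the positive function $r\alpha=\d_r\bar\psi$ solves
$$(-\d_r^2-r^{-1}\d_r+r^{-2}-F^2\d_z^2+\Gamma)(r\alpha)=0.$$
So this operator is nonnegative on test functions in that quadrant. Since $P_\zeta\ge\Gamma$, we get by density
\begin{equation}\label{odd}
\langle H_\zeta b,b\rangle\ge3\int r^{-2}b^2\qquad\mbox{for all odd }b\in\mathcal V .
\end{equation}
By the Fredholm alternative, $H_\zeta$ is invertible on odd functions.

On even functions consider $M_\zeta=H_\zeta+I_\zeta H_\zeta^{-1}I_\zeta$. This is a self-adjoint compact perturbation of the identity, positive for large $\zeta$. For $a$ as in \eqref{neg}, \eqref{odd} and dominated convergence give
$$\langle M_\zeta a,a\rangle\le\|a\|^2+\int P_\zeta a^2+\frac13\int r^2I_\zeta^2a^2\ \underset{\zeta\to0}{\longrightarrow}\ \|a\|^2+\int\Gamma a^2<0 .$$
The bottom of the spectrum of $M_\zeta$ is continuous in $\zeta$, so it vanishes at some $\zeta_0>0$. There $M_{\zeta_0}a_1=0$ for some $a_1\ne0$.

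Put $b_1=-H_{\zeta_0}^{-1}I_{\zeta_0}a_1$. Then $\psi=(a_1+ib_1)e^{2i\varphi}\in\dot H^1$ solves $\D_F\psi=(P_{\zeta_0}+iI_{\zeta_0})\psi$; the axis is removable since it has zero capacity. So $q=\D_F\psi\in L^2$ is a nonzero solution of
\begin{equation}\label{ray}
(\zeta_0+i\alpha)q=Kq,\qquad Kq=i\beta\D_F^{-1}q .
\end{equation}

\emph{Step 3: viscosity.} We work in the space of $L^2$ functions $q(r,z)e^{2i\varphi}$. There $Kq=-\frac12v_q\cdot\n\bar\Om$, where $v_q\in\dot H^1$ is the velocity of $\mathbf e\D_F^{-1}q$. So $K$ is compact. The potential vorticity $t^{\lambda-1}q(x/\sqrt t)$, with $\lambda=2A\zeta$, solves the equation linearized at $\bar V$ exactly when
$$\Big(\zeta+i\alpha-\frac1{2A}\mathcal D\Big)q=Kq,\qquad\mathcal D=\D+\tfrac12x\cdot\n+1 .$$
Since $\|e^{t\mathcal D}\|\le e^{t/4}$, the resolvent $J_A(\zeta)=(\zeta+i\alpha-\mathcal D/2A)^{-1}$ has norm at most $(\mathrm{Re}\,\zeta-1/8A)^{-1}$. Let $J_\infty=(\zeta+i\alpha)^{-1}$. On test functions, $J_A-J_\infty=\frac1{2A}J_A\mathcal DJ_\infty$. Hence $J_A\to J_\infty$ strongly, and $J_AK\to J_\infty K$ in norm, locally uniformly on $\mathrm{Re}\,\zeta>0$.

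By \eqref{ray} and the analytic Fredholm theorem, $\zeta_0$ is an isolated point of non-invertibility of $1-J_\infty K$. On a small circle around $\zeta_0$, $(1-J_AK)^{-1}$ is therefore bounded uniformly for large $A$. Suppose it existed in the whole disc for a sequence $A\to\infty$. The maximum principle would bound it at $\zeta_0$, contradicting \eqref{ray}.

So for large $A$ there is an eigenfunction $q$ with $\mathrm{Re}\,\lambda\ge A\zeta_0>\frac14$. Take $\Psi=\mathbf e\D_F^{-1}q$. As $\|w_\lambda(t)\|_{\dot H^1}=ct^{\mathrm{Re}\,\lambda-1/4}$ tends to $0$ with $t$, Duhamel's formula gives $\cL_0[\bar V]w_\lambda=0$. $\blacksquare$

\subsection{Linear theory for the limit system}

From now on $k$ and $A$ are fixed. Let $\bar V^+(t)=\bar V(t+1)=S_0(t)e^\D\bar U$. Since $\|\dot\D_l\bar U\|_{L^1}=c4^{-l}$, we have $\|e^\D\bar U\|_\flat<\infty$.

\begin{lem}\label{hyp}
There are $\gamma\in]0,\frac1{24}]$ and a finite-dimensional space $E\subset\cQ H^1$ such that:
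\begin{enumerate}
\item $\cL_0[\bar V]$ has a right inverse $\bar G$ which is bounded on $X_\kappa$ for every $\kappa\in[\gamma,4\gamma]$.
\item There is a linear map $h\mapsto(w,e)$ with $\cL_0[\bar V^+]w=h+S_0e$. It is bounded from $X_{\kappa,\ee}$ to $X_{\kappa,\ee}\times E$ for $\kappa\in\{\gamma,2\gamma\}$, uniformly in $\ee$.
\end{enumerate}
\end{lem}

\textbf{Proof: } For $\phi\in\cQ H^1$, solve $\d_tw-\D w=\cQ B(\bar V,w)$ with $w(1)=\phi$, and set $M\phi=\sqrt2\,w(2,\sqrt2\,\cdot)$. Let $M_0$ be the same map without $B$, so that $\|M_0^j\|\le C2^{-j/4}$. Approximating $\bar V$ on $[1,2]$ by compactly supported fields shows that $M-M_0$ is compact.

So the spectrum of $M$ outside the closed unit disc consists of finitely many eigenvalues of finite multiplicity. Let $\Pi$ be the corresponding projector and $E$ its range. For small $\gamma$ and all $j\ge0$,
$$\|M^j(1-\Pi)\|\le C2^{j\gamma/2},\qquad\|M^{-j}\Pi\|\le C2^{-5j\gamma}.$$

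Let $[f]_\kappa<\infty$, and consider $\d_tw'-\D w'=\cQ(B(\bar V,w')+f)$. By self-similarity, the fields $x_j=2^{j/2}w'(2^j,2^{j/2}\cdot)$ must satisfy $x_{j+1}=Mx_j+d_j$. Here $d_j$ comes from solving on $[2^j,2^{j+1}]$ with zero datum, so $\|d_j\|_{H^1}\le C2^{j\kappa}[f]_\kappa$. The choice
\begin{equation}\label{green}
x_j=\sum_{i<j}M^{j-1-i}(1-\Pi)d_i-\sum_{i\ge j}M^{j-1-i}\Pi d_i
\end{equation}
gives $\|x_j\|_{H^1}\le C2^{j\kappa}[f]_\kappa$. Thus $w'\in X_\kappa$ and $w'(t)\to0$ in $L^2$ as $t\to0$, so that $\cL_0[\bar V]w'=D_0f$. For Point 1, take $f=B(\bar V,h)$ and $\bar Gh=h+w'$.

For Point 2, let $f=B(\bar V^+,h)$. By Lemma \ref{disp}(b), $[f]_\kappa\le C\|h\|_{\kappa,\ee}$. Apply \eqref{green} to the force $f(t-1)\mathbf 1_{t>1}$. Then $d_i=0$ for $i<0$, so $e=x_0$ belongs to $E$. Take $w=h+w'(\cdot+1)$. $\blacksquare$

\medskip
We now define the singular profile. Let $\eta\in]0,1[$, $|\sigma|\le2$ and $\La\ge\max(4,1/\eta)$. Let $y\in C_c^\infty$ be an axisymmetric temperature with $\|y\|_{W^{4,1}}\le1$. Set
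\begin{equation}\label{Ustar}
g=(e^{\eta\D}-e^\D)\bar U-y,\qquad g_j=\La^{-j/2}g(\La^{-j/2}\cdot),\qquad U_*=\bar U-\sigma\sum_{j\in\Z}g_j .
\end{equation}
For $\sigma$ close to $1$, subtracting $\sigma g_j$ removes the scales between $\sqrt{\eta\La^j}$ and $\sqrt{\La^j}$ and inserts a copy of $y$.

We have $(e^{\eta\D}-e^\D)\bar U=-\int_\eta^1\D e^{t\D}\bar U\,dt$. Hence $|\n^mg|\le C_m(1+|x|)^{-3-m}$, and the series converges in $C^\infty(\R^3\setminus\{0\})$. The temperature $U_*$ is axisymmetric and satisfies $\La^{1/2}U_*(\La^{1/2}x)=U_*(x)$. In particular $|\n^mU_*|\le C_m|x|^{-1-m}$. By \eqref{axi}, $V_*=S_0U_*$ solves \eqref{QG}.

Below, $C$ denotes constants independent of $\ee,y,\eta,\sigma,\La$. The constants $C'$ may depend on all of these except $\La$.

\begin{lem}\label{gaps}
Fix $\eta$ and $y$. For all $\sigma$ outside a discrete set, and all $\La$ large enough:
\begin{enumerate}
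\item $\cL_0[V_*]$ has a right inverse $G_*$ of norm at most $C'$ on $X_{2\gamma}$ and on $X_{3\gamma}$.
\item For arbitrarily small $T$, $\cL_0[V_*]$ has a nonzero kernel in $X_{3\gamma}(T)$.
\end{enumerate}
\end{lem}

\textbf{Proof: } \emph{One gap.} Since $g\in H^1$, we have $S_0g\in X_\kappa$ for $|\kappa|\le\frac14$. So $K_1=D_0B(S_0g,\bar G\,\cdot)$ maps each $X_\kappa$, $\kappa\in[\gamma,4\gamma]$, into $X_\gamma\cap X_{4\gamma}$. In the norm of $X_0$, $S_0g$ is a limit of fields compactly supported in $]0,\infty[\times\R^3$. Hence $K_1$ is compact on $X_{2\gamma}$, and $1+\sigma K_1$ is invertible there for $\sigma$ outside a discrete set.

The inverse equals $1-\sigma K_1+\sigma^2K_1(1+\sigma K_1)^{-1}K_1$, so it is bounded on all these spaces. Now $\cL_0[\bar V-\sigma S_0g]\bar G=1+\sigma K_1$. After scaling, $\cL_0[\bar V-\sigma S_0g_j]$ has a right inverse $G_j$ of norm at most $C'$ on $X_\kappa$, for all $\kappa\in[\gamma,4\gamma]$.

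\emph{All gaps.} Let $\omega_j(t)=\min(t\La^{-j},\La^j/t)^\gamma$, so that
$$\|S_0(t)g_j\|_{\dot H^1}\le C't^{-1/4}\omega_j(t).$$
Let $(\chi_j)$ be a continuous partition of unity on $]0,\infty[$, with $\chi_j$ supported in $[\frac12\La^{j-1/2},2\La^{j+1/2}]$. Take $h\in X_\kappa$ with $\kappa\in\{2\gamma,3\gamma\}$. The bounds for $G_j$ on $X_\kappa$ and $X_{\kappa\pm\gamma}$ give
$$\|G_j\chi_jh(t)\|_{\dot H^1}\le C't^{\kappa-1/4}\,\tilde\omega_j(t)\|h\|_\kappa,\qquad\tilde\omega_j=\min(1,\La^{\gamma/2}\omega_j).$$
We have $\sum_j(\omega_j+\tilde\omega_j)\le C$, and
$$\sum_j\sum_{i\ne j}\omega_i\tilde\omega_j\le C\La^{-\gamma/2}.$$
To see this, let $\La^{j_0}$ be closest to $t$ in logarithmic scale. For $i\ne j_0$, use $\sum_{i\ne j_0}\omega_i\le C\La^{-\gamma/2}$. For $i=j_0$, use $\omega_i\omega_j\le\La^{-\gamma|i-j|}$.

So $G=\sum_jG_j\chi_j$ has norm at most $C'$, and
$$\cL_0[V_*]Gh-h=\sigma\sum_j\sum_{i\ne j}D_0B(S_0g_i,G_j\chi_jh)$$
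has norm at most $C'\La^{-\gamma/2}\|h\|_\kappa$. A Neumann series proves Point 1.

\emph{Kernel.} Take $T=\La^{1/2}$, and normalize $w_\lambda$ in $X_{3\gamma}(T)$. Then $\|w_\lambda(t)\|_{\dot H^1}\le t^{3\gamma-1/4}(t/T)^\gamma$, so
$$\|\cL_0[V_*]w_\lambda\|_{X_{3\gamma}(T)}\le C'\sup_{t\le T}(t/T)^\gamma\sum_j\omega_j(t)\le C'\La^{-\gamma/2}.$$
Hence $w_\lambda-G_*\cL_0[V_*]w_\lambda$ is a nonzero element of the kernel for large $\La$. Take its real or imaginary part, and rescale by powers of $\La$. $\blacksquare$

\subsection{Axisymmetric solutions of the primitive system}

\begin{lem}\label{ref}
Let $U^\flat,U^\sharp$ be axisymmetric temperatures with $\|U^\flat\|_\flat\le C_0$ and $\|U^\sharp\|_{\dot H^{1/4}}\le\ee$. Let $\ee>0$ be small in terms of $C_0$. Then, with constants depending only on $C_0$:
\begin{enumerate}
\item \eqref{PE} has a global axisymmetric mild solution $R=S_\ee U^\flat+Z$ with datum $U^\flat+U^\sharp$, and $\|Z\|_{0,\ee}+\|Z\|_{-\gamma,\ee}\le C\ee^\gamma$.
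\item For $\kappa\in\{0,2\gamma\}$, $\cL_\ee[R]$ has an inverse of norm at most $C$ on $X_{\kappa,\ee}(1)$, and also on the axisymmetric subspace of $X_{\kappa,\ee}$.
\item Two such solutions satisfy $\|R-R'\|_{X_{0,\ee}(1)}\le C\|S_\ee(R(0)-R'(0))\|_{X_{0,\ee}(1)}$.
\end{enumerate}
\end{lem}

\textbf{Proof: } Let $V=S_0U^\flat$, $W=S_\ee\cP U^\flat$ and $K_2=D_0B(V,\cdot)$. By Lemma \ref{disp}(b), $K_2$ is bounded from $X_{\kappa,\ee}$ to $X_\kappa$. By \eqref{axi}, $K_2V=0$, and $K_2^2=0$ on axisymmetric fields. On these fields, then, $(1-K_2)^{-1}=1+K_2$. The equation for $Z$ is
$$(1-K_2)Z=S_\ee U^\sharp+(D_\ee-D_0)B(V,\tfrac12V+Z)+D_\ee B(W,V+\tfrac12W+Z)+\tfrac12D_\ee B(Z,Z).$$
By \eqref{bil}, \eqref{temp} and Lemma \ref{disp}, the norm of the right side in $X_{0,\ee}\cap X_{-\gamma,\ee}$ is at most $C(\ee^\gamma+\ee^\gamma\|Z\|+\|Z\|^2)$. Differences satisfy the corresponding bound. The contraction principle gives Point 1.

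The same estimates show that $\cL_\ee[R]-(1-K_2)$ has norm at most $C\ee^\gamma$ on $X_{\kappa,\ee}$. On $X_\kappa(1)$, $K_2$ is a Volterra operator. This gives Point 2.

The argument also applies to $\frac12(R+R')$. Point 3 follows from $\cL_\ee[\frac12(R+R')](R-R')=S_\ee(R(0)-R'(0))$. $\blacksquare$

\subsection{How waves create potential vorticity}

Let $R^y$ be the solution given by Lemma \ref{ref} for $U^\flat=e^\D\bar U$ and $U^\sharp=y$. The next lemma says that, for a suitable $y$, a wave can imitate a temperature perturbation.

\begin{lem}\label{wave}
Fix a small $\ee>0$, a number $\tau>0$, and finitely many temperatures $q=(0,0,0,\d_1b)$ with $b\in C_c^\infty$. There is an axisymmetric temperature $y\in C_c^\infty$, as small as we wish in $W^{4,1}\cap H^1$, with the following property. For each $q$ there is $p\in\cP H^1$ such that $w=\cL_\ee[R^y]^{-1}S_\ee(p-q)$ satisfies $\|w(1)\|_{H^1}\le\tau$.
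\end{lem}

\textbf{Proof: } Constants in this proof may depend on $\ee$ and on the functions $b$. The norm of $R^y$ in $X_{0,\ee}(T)$ is small for small $T$. By \eqref{bil}, $R^y$ is therefore the classical solution. In particular $R^0$ and all its space derivatives are bounded on $[0,1]\times\R^3$.

Let $\Sigma(\phi)=U(1)-R^0(1)$, where $U$ is the solution with datum $e^\D\bar U+\phi$. By the implicit function theorem in $C([0,1];H^1)$, $\Sigma$ is smooth from a neighbourhood of $0$ in $H^1$ to $H^1$. Moreover $w(1)=d\Sigma(y)(p-q)$.

Let $\Xi(t,t')$ be the propagator of the equation linearized at $R^0$. This is the heat equation plus a term which is bounded from $H^s$ to $H^{s-1}$ for every $s$. So $\Xi(t,t')$ is bounded from $H^{-m}$ to $H^1$ for every $m$, uniformly for $t-t'\ge\frac12$. The energy estimate in $H^{-1}$ also gives
\begin{equation}\label{heat}
\|\Xi(t,0)\phi-e^{t\D}\phi\|_{L^2(]0,1[\times\R^3)}\le C\|e^{t\D}\phi\|_{L^2(0,1;H^{-1})}\le C\|\phi\|_{H^{-2}} .
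\end{equation}

Let $\chi\in C_c^\infty$ be radial and equal to $1$ on the supports of the functions $b$. With $e_1,\dots,e_4$ the canonical basis of $\R^4$, put
$$y_N=\chi\cos(Nz)\,e_4,\qquad p_N=\cP\big(b\cos(Nz)\,e_1\big).$$
Both are $O(N)$ in $H^1$ and $O(N^{-m})$ in $H^{-m}$. Let $Y_N=\Xi(t,0)y_N$ and $P_N=\Xi(t,0)p_N$. At vertical frequencies the symbol of $\cP$ fixes $e_1$. So \eqref{heat} and Plancherel's formula give, in $L^2(]0,1[\times\R^3)$,
$$NY_N=Ne^{-N^2t}\chi\cos(Nz)e_4+o(1),\qquad NP_N=Ne^{-N^2t}b\cos(Nz)e_1+o(1).$$
The main terms are bounded in that space.

We have $d^2\Sigma(0)(y_N,p_N)=\int_0^1\Xi(1,t)\PP B(Y_N,P_N)\,dt$. Times $t\ge\frac12$ contribute $O(N^{-m})$ for every $m$. Writing $B$ in divergence form,
$$N^2B(Y_N,P_N)=-N^2e^{-2N^2t}\,\d_1\big(b\cos^2(Nz)\big)e_4+\mathrm{div}\,f_N,\qquad f_N\to0\ \mbox{ in }L^1_{t,x}.$$
Now $L^1\subset H^{-2}$ and $b\cos^2(Nz)\to\frac b2$ in $H^{-2}$. Also $N^2e^{-2N^2t}dt$ tends to half the Dirac mass at $t=0$. Hence
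$$N^2d^2\Sigma(0)(y_N,p_N)\longrightarrow-\tfrac14\Xi(1,0)q=-\tfrac14d\Sigma(0)q\qquad\mbox{in }H^1 .$$

Take $y=N^{-6}y_N$ and $p=-4N^8p_N$. Then $\|y\|_{W^{4,1}\cap H^1}=O(N^{-2})$, and
$$d\Sigma(y)p=d\Sigma(0)p+d^2\Sigma(0)(y,p)+O\big(\|y\|_{H^1}^2\|p\|_{H^1}\big).$$
The first term is $O(N^{-m})$ for every $m$, the second tends to $d\Sigma(0)q$, and the third is $O(N^{-1})$. Since $d\Sigma(y)q\to d\Sigma(0)q$, a large $N$ gives the result. $\blacksquare$

\subsection{Choice of the parameters}

Split $U_*=U^\flat+U^\sharp$, with
$$U^\flat=e^\D\bar U-\sigma\sum_{j\ge1}g_j,\qquad U^\sharp=y+(1-e^{\eta\D})\bar U+(1-\sigma)g-\sigma\sum_{j<0}g_j .$$
Then $\|U^\flat\|_\flat\le C$, for the following two reasons. First, the intervals $[\eta\La^j,\La^j]$, $j\ge1$, lie in $[1,\infty[$ and do not overlap. So the heat terms contribute at most $C\int_1^\infty e^{-ct4^l}dt\le C4^{-l}e^{-c4^l}$ to $\|\dot\D_lU^\flat\|_{L^1}$. Second, the copies of $y$ contribute at most $C\sum_{j\ge1}\La^j(1+\La^j4^l)^{-2}\le C(4^l+16^l)^{-1}$.

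By scaling, we also have
\begin{equation}\label{close}
\begin{gathered}
\|U^\sharp-y\|_{\dot H^{1/4}}\le C\big(\eta^{1/8}+|1-\sigma|+\La^{-1/8}\big),\qquad\|U^\sharp\|_{\dot H^{1/2-2\gamma}}\le C',\\
\|U^\flat-e^\D\bar U\|_{\dot H^1}\le C'\La^{-1/4},\qquad\|S_0U^\flat-\bar V^+\|_\gamma\le C'\La^{-\gamma}.
\end{gathered}
\end{equation}
Whenever Lemma \ref{ref} applies, it gives a solution $R$ with datum $U_*$. It satisfies $\|R\|_{0,\ee}\le C$ and
\begin{equation}\label{RV}
R-V_*=S_\ee\cP U^\flat+(Z-S_0U^\sharp),\qquad\|Z-S_0U^\sharp\|_{-\gamma,\ee}\le C' .
\end{equation}
Note that $\cL_0[V_*]-\cL_\ee[R]=(D_\ee-D_0)B(V_*,\cdot)+D_\ee B(R-V_*,\cdot)$. So \eqref{bil} and Lemma \ref{disp}(c),(d) give
\begin{equation}\label{comp}
\|(\cL_\ee[R]-\cL_0[V_*])w\|_{2\gamma,\ee}\le C'\|w\|_{3\gamma}.
\end{equation}

The next proposition is the key step. The linearized primitive system is unstable, but all its growing modes can be cancelled by an oscillating initial datum.

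\begin{prop}\label{control}
The parameters $\ee=\ee_0$, $y$, $\eta$, $\sigma$, $\La$ can be chosen so that Lemmas \ref{gaps} and \ref{ref} apply, and so that there is a bounded linear map $h\mapsto(w,p)$, from $X_{2\gamma,\ee}$ to $X_{2\gamma,\ee}\times\cP H^1$, with
$$\cL_\ee[R]w=h+S_\ee p .$$
\end{prop}

\textbf{Proof: } Let $\tau>0$ be small. We make four choices, in this order.

(i) The fields $\cQ(0,0,0,\d_1b)=-F\mathbf e\D_F^{-1}\d_1\d_3b$, with $b\in C_c^\infty$, are dense in $\cQ H^1$. So there is a linear map $e\mapsto q$ from $E$ to such temperatures, with $\|\cQ q-e\|_{H^1}\le\tau\|e\|$.

(ii) Take $\ee$ small enough for Lemma \ref{ref}, and such that $\ee^\gamma\le\tau$ and $\ee^{1/6}\|q\|_\flat\le\tau\|e\|$.

(iii) Apply Lemma \ref{wave} to the images of a basis of $E$. This gives $y$, with $\|y\|_{\dot H^{1/4}}\le\ee/2$, and a linear map $e\mapsto p\in\cP H^1$. They can be chosen so that $\cL_\ee[R^y]^{-1}S_\ee(p-q)$ has $H^1$ norm at most $\tau\|e\|$ at time $1$.

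(iv) By \eqref{close}, \eqref{temp} and Point 3 of Lemma \ref{ref}, $R\to R^y$ in $X_{0,\ee}(1)$ when $\eta\to0$, $\sigma\to1$ and then $\La\to\infty$. Fix a small $\eta$, then a $\sigma$ close to $1$ and allowed by Lemma \ref{gaps}. For large $\La$ we have $\|U^\sharp\|_{\dot H^{1/4}}\le\ee$. By Point 2 of Lemma \ref{ref} and \eqref{L2}, the field $w_3=\cL_\ee[R]^{-1}S_\ee(p-q)$ on $]0,1]$ satisfies $\|w_3(1)\|_{H^1}\le2\tau\|e\|$.

Now let $\|h\|_{2\gamma,\ee}=1$. Split $h=h_0+h_1$ with a continuous cut-off in time, so that $h_0=0$ for $t\ge2\La^{1/2}$ and $h_1=0$ for $t\le\La^{1/2}$. Then
$$\|h_0\|_{\gamma,\ee}\le C\La^{\gamma/2},\qquad\|h_1\|_{3\gamma}\le C\La^{-\gamma/2}.$$
We build an approximate solution out of four pieces. The errors are measured in $X_{2\gamma,\ee}$.

\emph{Small times.} Let $(w_0,e)$ be associated with $h_0$ by Point 2 of Lemma \ref{hyp}. Thus $\|w_0\|_{2\gamma,\ee}+\|e\|\le C$ and $\|w_0\|_{\gamma,\ee}\le C\La^{\gamma/2}$. We have
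$$\cL_0[\bar V^+]-\cL_\ee[R]=(D_\ee-D_0)B(\bar V^+,\cdot)+D_\ee B(S_\ee\cP U^\flat+Z,\cdot)+D_\ee B(S_0U^\flat-\bar V^+,\cdot).$$
By Lemmas \ref{disp} and \ref{ref} and by \eqref{close}, $\cL_\ee[R]w_0=h_0+S_0e$ up to an error at most $C\tau+C'\La^{-\gamma/2}$.

\emph{Large times.} Let $w_1=G_*h_1$. By \eqref{comp}, $\cL_\ee[R]w_1=h_1$ up to $C'\La^{-\gamma/2}$.

\emph{The oscillating part of $q$.} Let $q,p$ be associated with $e$, and let $w_2=S_\ee\cP q$. By Lemma \ref{disp}(c) with $\kappa=0$ and $\kappa'=2\gamma$, $\cL_\ee[R]w_2=S_\ee\cP q$ up to $C\tau$.

\emph{Replacing $q$ by $p$.} Extend $w_3$ by $S_\ee(t-1)w_3(1)$ for $t\ge1$. Then $\cL_\ee[R]w_3=S_\ee(p-q)-D_\ee(\mathbf 1_{t>1}B(R,w_3))$, and the last term is at most $C\tau$.

For $w=w_0+w_1+w_2+w_3$, the main terms add up to $h+S_\ee p+S_0(e-\cQ q)$. By (i) and \eqref{L2},
$$\|\cL_\ee[R]w-S_\ee p-h\|_{2\gamma,\ee}\le C\tau+C'\La^{-\gamma/2}.$$
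The constant $C$ depends on none of the choices (i)--(iv). So we may fix $\tau$ at the start, and $\La$ at the end, so that the right side is at most $\frac12$. The map $h\mapsto(w,p)$ is linear and bounded, and a Neumann series concludes. $\blacksquare$

\subsection{End of the proof}

All parameters are now fixed. We set
$$\delta=4\gamma,\qquad\ee_n=\La^{-n}\ee_0,\qquad(0,0,0,\theta_*)=\chi U_*,$$
where $\chi\in C_c^\infty$ is radial and equal to $1$ near $0$. Cutting $\theta_*$ at a small radius $\rho$ writes it as a sum of two terms, of size $\rho^{1/2}$ in $L^2$ and $\rho^{-1/2}$ in $H^1$ respectively. Hence $\theta_*\in B^{1/2}_{2,\infty}$. The datum of the theorem is $U_0=U_*+\tilde\phi$ with $\tilde\phi\in\dot H^1$.

\emph{The solutions $V_b$.} Take a small $T$, and let $w_*$ be a unit vector of the kernel in Lemma \ref{gaps}. In $X_{3\gamma}(T)$, the field $S_0\tilde\phi$ has norm $O(T^{1/4-3\gamma})$, and the bilinear map $D_0B$ has norm $O(T^{3\gamma})$. So for $b\in[0,1]$ the equation
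$$u=bw_*+G_*\big(S_0\tilde\phi+\tfrac12D_0B(u,u)\big)$$
is solved by contraction. Distinct values of $b$ give distinct $u$.

Then $V_b=V_*+u$ is a mild solution of \eqref{QG} with datum $\cQ U_0$, and it extends globally. By \eqref{L2} it lies in $C([0,\infty[;L^2)\cap C(]0,\infty[;H^1)$. So it satisfies the energy equality. By forward uniqueness in $\dot H^1$, two solutions $V_b$ which agree near $t=0$ are equal.

\begin{prop}\label{shadow}
Let $V=V_*+u$ be a global mild solution of \eqref{QG} with datum $\cQ U_0$, with $u\in X_{3\gamma}(T)$ for all $T$. Let $p_0\in\cP H^1$ and $T>0$. There are oscillating fields $p_n\to0$ in $H^{1/2+\delta}$ such that, for large $n$, $(PE_{\ee_n})$ with datum $U_0+p_0+p_n$ has a global strong solution $U_n$. Moreover $U_n\to V$ in $L^2_{loc}([0,T]\times\R^3)$. If $\tilde\phi$, $p_0$ and $u$ are axisymmetric, one can take $p_n=0$.
\end{prop}

\textbf{Proof: } We may enlarge $T$. Write $\ee=\ee_n$, and let $R_n$ be the rescaling of $R$ with $s=\La^{-n}$. This solves \eqref{PE} with the \emph{same} datum $U_*$. By scaling, Proposition \ref{control} holds for $R_n$, with
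\begin{equation}\label{unif}
\|w\|_{2\gamma,\ee}+\|p\|_{H^{1/2+\delta}}\le C\|h\|_{2\gamma,\ee}\qquad\mbox{uniformly in }n.
\end{equation}
Likewise, \eqref{comp} holds for $R_n$ with constant $C\La^{-n\gamma}$.

\emph{Approximate solution.} Let $W_n=S_\ee\cP(\tilde\phi+p_0)$ and $U^a=R_n+u+W_n$. Since $u=S_0\tilde\phi+D_0B(V_*+\frac12u,u)$, the residual $h_n=U^a-S_\ee(U_0+p_0)-\frac12D_\ee B(U^a,U^a)$ equals
$$h_n=(\cL_\ee[R_n]-\cL_0[V_*])u+\tfrac12(D_0-D_\ee)B(u,u)-D_\ee B\big(W_n,R_n+u+\tfrac12W_n\big).$$
In $X_{2\gamma,\ee}(T)$ the first two terms are $O(\La^{-n\gamma})$, by \eqref{comp} and Lemma \ref{disp}(d).

For the third, $R_n+u+\frac12W_n$ is bounded in $X_{0,\ee}(T)$. Write $\tilde\phi+p_0$ as a field of finite $\flat$-norm plus a field which is arbitrarily small in $\dot H^1$. Apply Lemma \ref{disp}(c) to the former and \eqref{bil} to the latter. This shows that $h_n\to0$ in $X_{2\gamma,\ee}(T)$.

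\emph{Correction.} The field $u+W_n$ is bounded in $X_{3\gamma}(T)$. So on $X_{2\gamma,\ee}(T_0)$ the operators $\cL_\ee[U^a]$ and $\cL_\ee[R_n]$ differ by $O(T_0^{3\gamma})$. Fix a small $T_0$, and take $n$ so large that $\ee\le T_0$. By a Neumann series, we can solve $\cL_\ee[U^a]w=h+S_\ee p$ on $]0,T_0]$ with the bound \eqref{unif}.

On $[T_0,T]$, $U^a$ is bounded in $\dot H^1$ uniformly in $n$. So $w$ extends to $]0,T]$, with a bound independent of $n$. The contraction principle now gives $(w_n,p_n)$, of size $O(\|h_n\|)$, such that
$$\cL_\ee[U^a]w_n=-h_n+\tfrac12D_\ee B(w_n,w_n)+S_\ee p_n .$$
Thus $U_n=U^a+w_n\in X_{0,\ee}(T)$ is a mild solution with datum $U_0+p_0+p_n$. In the axisymmetric case, use Point 2 of Lemma \ref{ref} instead of Proposition \ref{control}. This gives $p_n=0$.

\emph{Globality.} By \eqref{L2}, $U_n\in C([0,T];L^2)\cap C(]0,T];H^1)$, so it satisfies the energy equality. Hence at some time $t_1\in]0,T]$,
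$$\|U_n(t_1)\|_{\dot H^{1/2}}^2\le CT^{-1/2}\|U_n(0)\|_{L^2}^2.$$
For large $T$, the Fujita--Kato theorem makes $U_n$ global. It is strong by Lemma \ref{strong}.

\emph{Convergence.} We have $U_n-V=(R_n-V_*)+W_n+w_n$. Fix $t_0>0$. Each term tends to zero in $L^2_{loc}([t_0,T]\times\R^3)$. For the first, use \eqref{RV}, Lemma \ref{disp}(a) and scaling. For the second, use Lemma \ref{disp}(a) and density. The interval $[0,t_0]$ is controlled by the energy bound. $\blacksquare$

\medskip
Point 2 of Theorem \ref{Th2} follows by taking $p_0=0$ and $V=S_0U_0$, which solves \eqref{QG} by \eqref{axi}.

For Point 1, fix a metric on the separable space $L^2_{loc}$, and a sequence $(V_{b_i})$ dense in $\{V_b\}$. Let $\mathcal O_{i,m}$ be the set of $p\in\cP H^{1/2+\delta}$ with the following property: for some $n\ge m$, $(PE_{\ee_n})$ with datum $U_0+p$ has a strong solution at distance less than $1/m$ from $V_{b_i}$.

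This set is open by Lemma \ref{strong}. It is dense by Proposition \ref{shadow}, since $\cP H^1$ is dense. So $\mathcal R=\bigcap_{i,m}\mathcal O_{i,m}$ is residual. For $p\in\mathcal R$, every $V_{b_i}$, and hence every $V_b$, is the limit of a subsequence of strong solutions. $\blacksquare$

\section{Proof of Theorem \ref{Th1}}

The Fujita--Kato solution $V$ of \eqref{QG} enters $\dot H^1$ immediately, so it is global. Fix $T$ and a small $\tau>0$. Choose $U_0'\in H^\infty$ with
$$\|U_0-U_0'\|_{L^2}+\|\cQ(U_0-U_0')\|_{H^{1/2}}\le\tau.$$
By stability of Fujita--Kato solutions, the solution $V'$ of \eqref{QG} with datum $\cQ U_0'$ satisfies $\|V'-V\|_{L^4(0,T;L^6)}\le C\tau$.

We use Point 1 of Theorem 3 and Proposition 7 in \cite{FCcrit}, for the fixed datum $U_0'$. They show that, for small $\ee$, the Fujita--Kato solution $U'_\ee$ of \eqref{PE} exists on $[0,T]$, and that $U_\ee'\to V'$ in $L^4(0,T;L^6)$.

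The weak-strong energy estimate does not see $\cA$. For any Leray solution $U_\ee$ with datum $U_0$, it gives
$$\|U_\ee-U'_\ee\|_{L^\infty(0,T;L^2)}\le\tau\exp\big(C\|U'_\ee\|_{L^4(0,T;L^6)}^4\big).$$
So for every compact $\mathcal K\subset[0,T]\times\R^3$, $\limsup_{\ee\to0}\|U_\ee-V\|_{L^2(\mathcal K)}\le C\tau$, with $C$ independent of $\tau$. $\blacksquare$

\section{Appendix}

\subsection{Dispersive estimates: proof of Lemma \ref{disp}}

On the range of $\cP$, the symbol of $\PP\cA$ has eigenvalues $\pm i\varpi(\xi)$, where $\varpi(\xi)=(\xi_1^2+\xi_2^2+F^2\xi_3^2)^{1/2}/(F|\xi|)$. The spectral projectors are smooth and homogeneous of degree $0$. For $F\ne1$ we have (\cite{FCcompl}, recalled in Section 4.2.2 of \cite{FCcrit})
\begin{equation}\label{decay}
\|\dot\D_le^{is\varpi(D)}f\|_{L^3}\le C2^l\min(1,|s|^{-1/6})\|f\|_{L^{3/2}} .
\end{equation}

(a) By Bernstein's inequalities, the $l$-th block contributes at most $C2^{l/2}(1+4^l)^{-1}e^{-ct4^l}$ to the $\dot H^1$ norms. With \eqref{decay}, it contributes at most $C(\ee/t)^{1/6}2^l(1+4^l)^{-1}e^{-ct4^l}$ to the other two norms. Sum over $l$.

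(b) Let $\|w\|_{\kappa,\ee}=1$. Since $\mu_\ee(t)\ge\min(1,t)^{1/8}$, we have $\|w(t)\|_{\dot H^1}\le t^{\kappa-1/4}\min(1,t)^{-1/8}$. With (a), this gives $\|B(S_0\phi,w)\|_{L^{3/2}}\le Ct^{\kappa-1/2}\min(1,t)^{1/8}$.

(c) Similarly,
$$\|B(W,w)\|_{L^2}\le C\big(\|W\|_{L^\infty}+\|\n W\|_{L^3}\big)\|w\|_{\dot H^1}\le C\ee^{1/6}t^{\kappa-3/4}\min(t,1/t)^{1/6}.$$
Since $|\kappa-\kappa'|\le\frac16$, this is at most $C\ee^{1/6}t^{\kappa'-3/4}$. Conclude with $\|S_\ee(t)\|_{L^2\to\dot H^1}\le Ct^{-1/2}$.

(d) We have $(D_\ee-D_0)f=D_\ee\cP f$. Let $[f]_{\kappa+\gamma}=1$. Expand the square of the $\dot H^1$ norm and sum \eqref{decay} over $l$. Since $2\gamma\le\frac16$, we get
$$\|D_\ee\cP f(t)\|_{\dot H^1}^2\le C\int_0^t\!\!\int_0^t(2t-t_1-t_2)^{-3/2}\Big(\frac\ee{|t_1-t_2|}\Big)^{2\gamma}(t_1t_2)^{\kappa+\gamma-1/2}\,dt_1dt_2 .$$
The integral converges because $\frac32+2\gamma<2$ and $\kappa>-\frac12$. By homogeneity it equals $C\ee^{2\gamma}t^{2\kappa-1/2}$. $\blacksquare$

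\subsection{Strong solutions for a fixed Rossby number}

\begin{lem}\label{strong}
Fix $\ee>0$, and consider data $(v_0,\theta_0)\in H^{1/2}\times L^2$. A Leray solution which belongs to $C(]0,\infty[;H^1)$ is strong. A strong solution is the only Leray solution with its datum. The data admitting a strong solution form an open set, on which the solution depends continuously on the datum in $L^\infty(0,T;L^2)$ for every $T$.
\end{lem}

\textbf{Proof: } For any Leray solution, $v\cdot\n\theta$ is integrable on $]0,T[\times\R^3$. Mollify the equation for $\theta$, test it against a bounded truncation of the mollified $\theta$, and pass to the limit. The transport term vanishes. Removing the truncation shows that $\theta$ satisfies its own energy equality.

So $v$ satisfies its own energy inequality. It is a Leray solution of the Navier--Stokes equations with a force in $L^\infty L^2$. By the Fujita--Kato theorem and weak-strong uniqueness \cite{BCD}, $v\in C([0,T_0];H^{1/2})\cap L^2(0,T_0;H^{3/2})$ for some $T_0>0$. This proves the first claim. The energy equality holds on $[0,T_0]$, so the argument can be restarted as long as these norms remain finite.

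Let $(v,\theta)$ be strong, and let $(v+u,\theta+\vartheta)$ be another solution in this class. Put $Y=\|u\|_{H^{1/2}}^2+\|\vartheta\|_{L^2}^2$. We use the usual product laws and the bound
$$\Big|\int(u\cdot\n\theta)\vartheta\Big|\le C\|u\|_{H^{1/2}}\|\n\theta\|_{L^2}\|\n\vartheta\|_{L^2}.$$
As long as $Y$ is small, they give
$$Y'+\|\n u\|_{H^{1/2}}^2+\|\n\vartheta\|_{L^2}^2\le C_\ee\big(1+\|v\|_{H^1}^4+\|\n\theta\|_{L^2}^2\big)Y .$$
The coefficient is integrable in time. Gronwall's lemma gives uniqueness, and stability on any $[0,T]$. For large $T$, the energy inequality provides a time in $[0,T]$ at which the perturbed solution is small in $\dot H^{1/2}$. It is then strong for all times. $\blacksquare$

\end{document}
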